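\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Lower Bound for Traveling Wave Solutions of Equations of KdV Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenig, Ponce and Vega showed that a non-zero solution of an equation of KdV type cannot remain exponentially localized, at too large a rate, around a point moving with constant speed. We give a short proof, based on Plancherel's theorem with two linear exponential weights. The constants are explicit, and the fast decay is needed on one side only.
\end{abstract}

\section{Introduction and main results.}
\label{S1}

This note concerns the spatial decay of global solutions of
\begin{equation}
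\label{eq}
\left(\partial_t+\partial_x^3\right)u=a(u)\partial_xu,\qquad (x,t)\in\R^2,
\end{equation}
where $a$ is a regular real function and, for some $M_1>0$ and some integer $j\ge1$,
\begin{equation}
\label{growth}
|a(s)|\le M_1\left(|s|+|s|^j\right).
\end{equation}
Kenig, Ponce and Vega \cite{KPV} bounded the rate at which a non-trivial solution can decay away from a line $x=bt$, uniformly in $b\in\R$. Their work followed that of Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} on Schr\"odinger equations. We shall prove their theorem in the following slightly stronger form.

\begin{theorem}
\label{Th1}
Let $u\in\mathcal C^1(\R:H^1(\R))$ be a real solution of \eqref{eq}--\eqref{growth}. Suppose that for some $b\in\R$ and $\lambda>0$
\begin{gather}
\label{H1}\sup_{t\ge0}\|u(\cdot,t)\|_{H^1}^2\le M_2,\\
\label{H2}\sup_{t\ge0}\int e^{|x-bt|}|u(x,t)|^2dx\le M_3,\\
\label{H3}\sup_{t\ge0}\int e^{2\lambda(x-bt)}|u(x,t)|^2dx<\infty,
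\end{gather}
and set $K=M_3+M_2^{1/2}M_3^{1/2}$. If
\begin{equation}
\label{thr}
\lambda\ge\max\left\{4,\;80M_1\left(1+K^{j/2}\right)\right\},
\end{equation}
then $u\equiv0$.
\end{theorem}

The class \eqref{growth} contains the pure powers and the Gardner equations. Their solitons, and the breathers of the modified KdV equation \cite{Wa}, are exponentially localized solutions, and between them they realize every speed $b$. See \cite{KPV} for the formulas.

\begin{remark}
Theorem 1 of \cite{KPV} assumes \eqref{H1}, \eqref{H2}, and \eqref{H3} with the larger weight $e^{2\lambda|x-bt|}$. It asserts that, for a given equation, there are $\lambda_0\ge1$ and $c_0>0$ such that $u\equiv0$ whenever
\begin{equation}
\label{old}
\lambda\ge\max\left\{\lambda_0,\;c_0M_1^2\left(1+K^{j/2}\right)\right\}.
\end{equation}
Theorem \ref{Th1} gives this with $\lambda_0=4$ and $c_0=80/M_1$. In particular $c_0=80$ serves for all $M_1\ge1$.

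For small $M_1$ the constants in \eqref{old} have to depend on $M_1$. Indeed, fix $\lambda_0\ge1$ and $c_0>0$, and take $a(s)=-\varepsilon s$, $j=1$, $M_1=\varepsilon/2$. The soliton
$$u=12\lambda_0^2\,\varepsilon^{-1}\operatorname{sech}^2\left(\lambda_0(x-4\lambda_0^2t)\right)$$
satisfies the three hypotheses of \cite{KPV} with $\lambda=\lambda_0$, $b=4\lambda_0^2$ and $K=O(\varepsilon^{-2})$. Since $M_1^2(1+K^{1/2})=O(\varepsilon)$, it also satisfies \eqref{old} when $\varepsilon$ is small.
\end{remark}

\begin{remark}
Apart from the size condition \eqref{growth}, the form of the non-linearity enters our proof only through the conservation of the $L^2$ norm. Hence the proof also covers complex solutions with $a(u)=-|u|^2$, as does the one in \cite{KPV}. It suffices to apply Claim \ref{CL1} below to real and imaginary parts.
\end{remark}

The proof in \cite{KPV} uses a convex Carleman weight. Its main step is the positivity of a commutator with twelve terms, which is established in five cases according to the speed and the region of space. It also relies on Kato's theory \cite{Ka} for the decay of the derivatives of $u$. None of this is needed here.

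Our argument has two ingredients. The first is that conjugation by $e^{\mu x}$ preserves constant coefficients. In the moving frame, Plancherel's theorem then controls the second order expression
$$3z_{xx}+6\mu z_x+(4\mu^2-b)z$$
in $L^2(e^{2\mu x}dxdt)$. One such bound is not coercive, because the relevant symbol may vanish at frequencies that depend on $b$. The second ingredient is to subtract the expressions for two nearby values of $\mu$. Both $z_{xx}$ and $b$ cancel, and the first order operator that remains is coercive by one integration by parts. The price is a factor $e^{|x|/4}$ in the weight, and the decay of $a(u)$ pays for it.

The first ingredient is classical. Carleman estimates with linear weights were treated as Fourier multiplier estimates by Kenig, Ruiz and Sogge \cite{KRS}, and for the KdV operator in \cite{KPV2} and \cite{EKPV2}. In particular, the conjugated symbol used below appears, with $b=0$, in Section 2 of \cite{EKPV2}. The pointwise bound on $a(u)$ in Claim \ref{CL2} and the final appeal to the conservation law are taken from \cite{KPV}. The contribution of this note is the subtraction step, which we have not seen used for this problem.

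Section \ref{S2} contains the proof, which does not depend on any of these references.

\section{Proof of Theorem \ref{Th1}.}
\label{S2}

We write $\|\cdot\|$ for the norm of $L^2(\R^2,dxdt)$ and $\|\cdot\|_p$ for that of $L^p(\R,dx)$. The function $w(x,t)=u(x+bt,t)$ solves
$$Pw=a(w)w_x,\qquad P=\partial_t+\partial_x^3-b\,\partial_x.$$
Set
$$\alpha=\frac\lambda2-\frac14,\qquad \beta=\frac\lambda2,\qquad
\omega(x)=\min\{e^{\alpha x},e^{\beta x}\},\qquad \Omega(x)=\max\{e^{\alpha x},e^{\beta x}\}.$$
Then $\omega$ is increasing and $\Omega=e^{|x|/4}\omega$. We shall deduce the theorem from two claims.

\begin{claim}
\label{CL1}
Let $\lambda\ge4$ and $b\in\R$. Let $z\in L^2(\R:H^1(\R))$ be real, with $\Omega z$ and $\Omega Pz$ in $L^2(\R^2)$, where $Pz$ is taken in the sense of distributions. Then
\begin{equation}
\label{carl}
\max\left\{\|\omega z\|,\|\omega z_x\|\right\}\le\frac{20}\lambda\,\|\Omega Pz\|.
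\end{equation}
\end{claim}

We prove this at the end of the section.

\begin{claim}
\label{CL2}
Under the hypotheses of Theorem \ref{Th1},
\begin{equation}
\label{pot}
|a(w(x,t))|\le\frac\lambda{40}\,e^{-|x|/4}\qquad\text{for }x\in\R,\ t\ge0,
\end{equation}
and
\begin{equation}
\label{fin}
\sup_{t\ge0}\left(\|\Omega w(t)\|_2+\|\Omega\,a(w(t))\|_\infty\right)<\infty.
\end{equation}
\end{claim}

\noindent\underline{Proof} Fix $t\ge0$. Let $\rho(x)>0$ be locally Lipschitz, with $|\rho'|\le\kappa\rho$ and $\rho w\in L^2(\R)$. Then $\rho w^2$ and its $x$-derivative are integrable, so
\begin{equation}
\label{sob}
\|\rho w^2\|_\infty\le\frac12\int|(\rho w^2)_x|\,dx\le\frac\kappa2\int\rho w^2dx+\|\rho w\|_2\|w_x\|_2.
\end{equation}

For $\rho=e^{|x|/2}$ and $\kappa=1/2$, the right hand side is at most $K$ by \eqref{H1} and \eqref{H2}. Thus $|w|\le K^{1/2}e^{-|x|/4}$, and
$$|a(w)|\le M_1\left(K^{1/2}+K^{j/2}\right)e^{-|x|/4}\le2M_1\left(1+K^{j/2}\right)e^{-|x|/4}.$$
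By \eqref{thr} this gives \eqref{pot}.

Next take $\rho=\Omega^2\le1+e^{\lambda x}$ and $\kappa=\lambda$. By \eqref{H1} and \eqref{H3}, $\|\rho w\|_2$ is bounded uniformly in $t\ge0$. So is $\|\Omega w\|_2^2\le\|\rho w\|_2\|w\|_2$, and then so is $\|\Omega w\|_\infty$ by \eqref{sob}. Since $|a(w)|\le M_1(1+K^{(j-1)/2})|w|$, we obtain \eqref{fin}. \hfill$\square$

\medskip

We now prove the theorem, assuming Claim \ref{CL1}. Fix a real $\eta\in\mathcal C_0^\infty((0,\infty))$ with $\int\eta^2=1$. For $T>0$ let $z=\eta(t/T)\,w$, so that
$$Pz=a(w)z_x+T^{-1}\eta'(t/T)\,w.$$
By \eqref{H1} and \eqref{fin}, $z$ satisfies the hypotheses of Claim \ref{CL1}. In particular $\|\Omega Pz\|$ is finite. Below, $C$ denotes constants independent of $T$. Using \eqref{pot}, \eqref{fin} and then \eqref{carl}, we get
$$\|\Omega Pz\|\le\frac\lambda{40}\|\omega z_x\|+CT^{-1/2}\le\frac12\|\Omega Pz\|+CT^{-1/2}.$$
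Hence $\|\Omega Pz\|\le CT^{-1/2}$, and a second use of \eqref{carl} gives
$$T\,\inf_{t\ge0}\|\omega w(t)\|_2^2\le\|\omega z\|^2\le\frac CT.$$
As $T$ is arbitrary,
\begin{equation}
\label{inf}
\inf_{t\ge0}\|\omega w(t)\|_2=0.
\end{equation}

The equation shows that $u_{xxx}=a(u)u_x-u_t\in L^2(\R)$ at each time, so $u(t)\in H^3(\R)$. We may therefore integrate by parts to find
$$\frac d{dt}\|u(t)\|_2^2=2\int\left(a(u)uu_x-uu_{xxx}\right)dx=0,\qquad t\in\R.$$
For $r>0$ and $t\ge0$, splitting the integral at $|x|=r$ and using \eqref{H2} yields
$$\|u(0)\|_2^2=\|w(t)\|_2^2\le\omega(-r)^{-2}\|\omega w(t)\|_2^2+e^{-r}M_3.$$
Take the infimum in $t$, use \eqref{inf}, and let $r\to\infty$. We obtain $\|u(0)\|_2=0$, and by conservation $u(t)=0$ for all $t\in\R$. \hfill$\square$

\medskip

\noindent\underline{Proof of Claim \ref{CL1}} Let $\mu\in\{\alpha,\beta\}$ and $v=e^{\mu x}z\in L^2(\R^2)$. Expanding $\partial_t+(\partial_x-\mu)^3-b(\partial_x-\mu)$, we have
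$$e^{\mu x}Pz=\left[v_t+v_{xxx}+(3\mu^2-b)v_x\right]-\mu\left[3v_{xx}+(\mu^2-b)v\right].$$
The Fourier transform in $(x,t)$ of the right hand side is $\widehat v(\xi,\tau)$ multiplied by
$$i\left(\tau-\xi^3+(3\mu^2-b)\xi\right)+\mu\left(3\xi^2-\mu^2+b\right).$$
The real part of this number is no larger in absolute value than the number itself. So, by Plancherel's theorem, $\mu\|3v_{xx}+(\mu^2-b)v\|\le\|e^{\mu x}Pz\|$. In terms of $z$, the function on the left is $e^{\mu x}L_\mu z$, where
$$L_\mu z=3z_{xx}+6\mu z_x+(4\mu^2-b)z.$$
Since $\omega\le e^{\mu x}\le\Omega$, it follows that
\begin{equation}
\label{one}
\|\omega L_\mu z\|\le\frac1\mu\,\|\Omega Pz\|,\qquad\mu\in\{\alpha,\beta\}.
\end{equation}

Now subtract. As $\beta-\alpha=1/4$ and $4(\alpha+\beta)=4\lambda-1$,
\begin{equation}
\label{diff}
g:=4\omega\left(L_\beta z-L_\alpha z\right)=6\,\omega z_x+(4\lambda-1)\,\omega z,
\end{equation}
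and \eqref{one} gives
\begin{equation}
\label{g}
\|g\|\le\frac8\alpha\,\|\Omega Pz\|\le\frac{20}\lambda\,\|\Omega Pz\|.
\end{equation}

Finally, put $y=\omega z\in L^2(\R^2)$. Then
$$g=6y_x+qy,\qquad q=4\lambda-1-6\,\omega'/\omega.$$
Away from $x=0$ the quotient $\omega'/\omega$ equals $\alpha$ or $\beta$, so $q$ is bounded and $q\ge\lambda-1$. In particular $y_x\in L^2(\R^2)$, and therefore $\iint yy_x\,dxdt=0$. Multiplying by $y$ and integrating, we find $(\lambda-1)\|y\|^2\le\|g\|\|y\|$, that is,
$$\|\omega z\|\le\frac{\|g\|}{\lambda-1}\le\|g\|.$$
Going back to \eqref{diff} and using $\lambda\ge4$, we also have
$$6\|\omega z_x\|\le\|g\|+\frac{4\lambda-1}{\lambda-1}\,\|g\|\le6\|g\|.$$
These two bounds and \eqref{g} prove \eqref{carl}. \hfill$\square$

\end{document}
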